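\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sd}{sd}
\newcommand{\dll}{\mathrm{dl^*}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Intersections of two conjugate subgroups]{On the two-point stabilizers of almost simple groups\\ and the intersections of solvable subgroups}
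\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every subgroup $H$ of a finite almost simple group has a conjugate $H^g$ such that the derived series of $H \cap H^g$ stabilizes after a bounded number of steps.
We also show that every solvable subgroup of an arbitrary finite group meets one of its conjugates in a group of bounded derived length, modulo the solvable radical.
Both bounds are absolute constants.
\end{abstract}

\maketitle

\section{Introduction}

The maximal subgroups of the finite almost simple groups satisfy several bounds which do not depend on the group.
They have boundedly many generators \cite{BLS13}, and Medina Capilla and Sabatini \cite{MS26} recently showed that their derived series become constant after at most $10$ steps.
The latter property fails for the point stabilizers of general primitive groups, but \cite[Conj.~1.4]{MS26} predicts that a uniform bound returns when a second point is fixed.
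Sabatini \cite[Th.~1.5]{Sab26} had proved this for primitive groups with solvable stabilizer.
All these results rest on the detailed description of the maximal subgroups.

Arbitrary subgroups obey no such bounds, because every finite group embeds in a simple group.
Our purpose is to show that, once two points are fixed, maximality is no longer needed.
Let $H^{(n)}$ denote the $n$-th derived subgroup of $H$.

\begin{theorem} \label{thAS}
There is an absolute constant $c$ with the following property.
If $G$ is an almost simple group with socle $T$, and $H$ is any subgroup of $G$, then $(H \cap H^g)^{(c)}$ is perfect for some $g \in T$.
\end{theorem}

So the conclusion of \cite[Conj.~1.4]{MS26} holds in every transitive action of every almost simple group.
The subgroup $\Alt(n-1) < \Alt(n)$ shows that ``perfect'' cannot be replaced by ``trivial''.
The element $g$ has to be constructed, since in general neither the identity nor a random element works:

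\begin{example}
Let $H$ be the stabilizer in $\SL_n(2)$ of a flag $V_1 < \cdots < V_d$ with $\dim V_i = i$.
If $n$ is much larger than $d$, then $V_d \cap V_d g = 0$ for almost all $g$.
For these $g$, and also for $g=1$, the group $H \cap H^g$ induces the full unitriangular group on $V_d$.
This is a solvable quotient of derived length $\lceil \log_2 d \rceil$.
\end{example}

For solvable subgroups we can also drop all assumptions on the ambient group.
Let $R(G)$ denote the solvable radical of $G$.

\begin{theorem} \label{thSol}
There is an absolute constant $c$ with the following property.
If $G$ is a finite group and $H$ is any solvable subgroup of $G$, then $(H \cap H^g)^{(c)} \leqslant R(G)$ for some $g \in G$.
\end{theorem}

A quasiprimitive group is either primitive of affine type or has trivial solvable radical, so Theorem~\ref{thSol} extends \cite[Th.~1.5]{Sab26} to all quasiprimitive groups.
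Earlier theorems on two conjugates of a non-maximal subgroup include those of Brodkey \cite{Bro63} and Zenkov \cite{Zen94} for abelian subgroups, and that of Burness and Huang \cite{BH25} for nilpotent subgroups of simple groups.
For solvable $H$ and $R(G)=1$, attention has gone to the number of conjugates needed for a trivial intersection, following questions of Babai, Goodman and Pyber \cite{BGP97} and of Vdovin; see \cite{Bur21} for primitive groups, and the recent preprint \cite{Five26} for the general problem.
Theorem~\ref{thSol} immediately implies that this number is bounded (Remark~\ref{remBase}).
We know of no argument in the other direction.

The main work is in the classical groups, and it does not use lists of maximal subgroups.
We first show by an elementary argument that an irreducible linear group which is not very large has few elements of small support (Lemma~\ref{lemCount}).
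Such groups can be eliminated by a general position argument.
The other irreducible groups have large classical components, and these cannot always be eliminated.
We then choose $g$ to centralize a suitable perfect subgroup, and apply a Frattini argument.
The Classification of the Finite Simple Groups is used, and we make no attempt to optimize the constants.
By the examples in \cite[Sec.~4]{MS26}, they are at least $5$ in Theorem~\ref{thAS} and at least $7$ in Theorem~\ref{thSol}.

We do not treat non-solvable subgroups of groups that are not almost simple, and so we do not settle \cite[Conj.~1.4]{MS26}.
We expect that our two theorems have a common generalization:

\begin{conjecture}
There is an absolute constant $c$ such that, if $R(G)=1$ and $H \leqslant G$ contains no non-trivial subnormal subgroup of $G$, then $(H \cap H^g)^{(c)}$ is perfect for some $g \in G$.
\end{conjecture}

\section{Preliminaries} \label{sec2}

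\subsection{Tame groups}

Groups are finite and act on the right.
As in \cite{MS26}, $G^{(\infty)}$ is the last term of the derived series and $\dll(G)$ is the derived length of $G/G^{(\infty)}$.
By \cite[Prop.~2.3, Lem.~2.6]{MS26}, $G^{(\infty)}$ has a solvable supplement in $G$, and
\begin{equation} \label{eqExt}
\dll(G/N) \leq \dll(G) \leq \dll(G/N) + \dll(N) \qquad \text{for } N \unlhd G .
\end{equation}
We also need an invariant that passes to subgroups.
Let $\sd(G)$ be the largest derived length of a solvable subgroup of $G$.

\begin{lemma} \label{lemTame}
The following hold.
\begin{itemize}
\item[(i)] $\dll(G) \leq \sd(G)$, and $\sd(X) \leq \sd(G)$ for every section $X$ of $G$.
\item[(ii)] $\sd(G) \leq \sd(N) + \sd(G/N)$ for $N \unlhd G$, and $\sd(\prod_i G_i) = \max_i \sd(G_i)$.
\item[(iii)] If $G$ is a linear group of dimension $n$, over any field, then $\sd(G)$ is bounded in terms of $n$.
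\end{itemize}
\end{lemma}
\begin{proof}
The existence of solvable supplements shows that each solvable section of $G$ is a quotient of a solvable subgroup. This gives (i).
Part (ii) is clear, and (iii) is a theorem of Zassenhaus (see \cite{New72}).
\end{proof}

We call a group {\itshape tame} if its $\sd$ is bounded by an absolute constant, using the word in the same way as the symbol $O(1)$.
Tameness is preserved by sections, by direct products with any number of factors, and by a bounded number of extensions.
If $T$ is simple then $\Out(T)$ is tame, being solvable of derived length at most $3$ \cite[Lem.~3.2]{Sab26}.

\subsection{Random subspaces and isometries}

In the rest of Section~\ref{sec2}, $M$ is a vector space of dimension $n \geq n_0$ over a field $\F_q$ of characteristic $p$, where $n_0$ is a sufficiently large absolute constant.
We put $\overline M = M \otimes \overline{\F}_q$.
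A {\itshape form} is a non-degenerate alternating or Hermitian form, or a quadratic form with non-degenerate polar form.
The groups $I(M)$ and $\Omega(M)$ are as in \cite[Ch.~2]{KL90}, and they are $\GL(M)$ and $\SL(M)$ if there is no form.
The quotient $I(M)/\Omega(M)$ is abelian of order at most $q+1$.

The {\itshape support} $\nu(x)$ of $x \in \GL(M)$ is the codimension of its largest eigenspace on $\overline M$.
So $\rk(x-\lambda) \geq \nu(x)$ for all $\lambda \in \F_q$.
Moreover $\rk(x-\lambda) \leq 2\nu(x)$ for some $\lambda \in \F_q^*$, because an eigenspace of dimension greater than $n/2$ is defined over $\F_q$.
A subspace of $M$ is {\itshape balanced} if its dimension lies between $n/8$ and $7n/8$.
We fix
$$ \delta = 1/1000, \qquad \eta = \delta/200 . $$
Estimates like the next one, and their use in union bounds, are familiar from the work of Liebeck and Shalev \cite{LS99}.
We include a proof because we need elements of arbitrary order.

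\begin{lemma} \label{lemFix}
Let $x \in \GL(M)$ with $\nu(x) = s \geq 1$.
\begin{itemize}
\item[(i)] Among the balanced subspaces of a given dimension, the proportion fixed by $x$ is at most $q^{-\delta sn}$.
\item[(ii)] If $M$ has a form and $x' \in \GL(M)$, then the proportion of $g \in \Omega(M)$ with $x^g = x'$ is at most $q^{-\delta sn}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $t = \lfloor s/32 \rfloor$ and $j = \lfloor t/2 \rfloor + 1 \geq s/64$.
Call a tuple $(u_1,\ldots,u_j)$ {\itshape free} if the $2j$ vectors $u_i, u_i x$ are independent.
Call an $x$-invariant subspace $U$ of dimension $d \geq n/8$ {\itshape active} if $\dim U(x-\lambda) > t$ for all $\lambda \in \F_q$.

We claim that a random $j$-tuple in an active subspace $U$ is free with probability at least $4^{-j}$.
The vectors chosen before $u_i$, together with their images, span a subspace $Z$ of dimension at most $t \leq d/4$.
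The choice of $u_i$ fails only if $u_i \in Z$ or $u_i(x-\lambda) \in Z$ for some $\lambda$.
At most one $\lambda$ has $\dim U(x-\lambda) < d/2$, so the probability of failure is at most $1/q + (q+1)q^{-d/4} \leq 3/4$.
The claim follows.

(i) Choose a random $d$-subspace $U$, and then a random $j$-tuple in it.
Given the tuple, and assuming that it is free, $U$ contains all the $u_i x$ with probability at most $q^{-j(n-d)}$.
Hence $U$ is active with probability at most $4^j q^{-jn/8} \leq q^{-sn/576}$.

Any other invariant $U$ has $\dim U(x-\lambda) \leq t$ for some $\lambda$.
Fix a surjection $M \to \F_q^s$ which factors through $x - \lambda$.
It maps $U$ into one of at most $q^{st}$ subspaces of dimension $t$, and each of these events has probability at most $q^{-d(s-t)}$.
Summing over $\lambda$ gives at most $q^{1+st-d(s-t)} \leq q^{1-sn/12}$, and (i) follows.

(ii) As $M$ is active, there is a free tuple. Let $Z$ be the span of the $u_i$ and the $u_i x$.
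There is a totally singular subspace $Y \leqslant Z^\perp$ with $Y \cap Z = 0$ and $\dim Y \geq n/2 - 1 - 4j \geq n/4$.
By Witt's lemma, for any $w_1,\ldots,w_j \in Y$ some isometry fixes every $u_i$ and maps $u_i x$ to $u_i x + w_i$.
On the other hand, if $x^g = x'$ then $(u_i x)g = (u_i g)x'$ is determined by $u_i g$.
So the proportion of such $g$ in $I(M)$ is at most $q^{-jn/4}$, and passing to $\Omega(M)$ costs a factor of at most $q+1$.
\end{proof}

\subsection{Thin and thick linear groups}

An irreducible group $X \leqslant \GL(M)$ is {\itshape thin} if $|X\F_q^*| \leq q^{\eta^2 n^2}$, and {\itshape thick} otherwise.
We show that this bound on the order controls the number of elements of every support.
The proof multiplies random elements to increase the support, an idea used for classical groups by Larsen and Tiep \cite{LT24}.
The rank inequality in it comes from Scott's lemma \cite{Sco77}.

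\begin{lemma} \label{lemCount}
If $X$ is thin and $s \geq 1$, then $X$ has at most $q^{25 \eta sn}$ elements of support at most $s$.
\end{lemma}
\begin{proof}
We may assume that $X$ contains the scalars.
It is enough to prove, for all $s \geq 1$, that the normal subset $\mathcal A = \{ x \in X : \rk(x-1) \leq s \}$ has size at most $2q^{12\eta sn}$; we then use this with $2s$ and multiply by $q$.
The bound is trivial if $s > \eta n$.
Otherwise let $t = \lfloor \eta n/s \rfloor$, so that $\eta n/2 \leq st \leq \eta n$.

For a subspace $Z$, and $x$ uniform in $\mathcal A$, put
$$ f(Z) = \mathbb E \dim([M,x] \cap Z) - \tfrac{s}{n} \dim Z . $$
We have $f(Z+Z') + f(Z \cap Z') \geq f(Z) + f(Z')$, so there is a unique largest subspace where $f$ attains its maximum.
It is $X$-invariant, and hence is $0$ or $M$.
Therefore $f \leq 0$ everywhere. The same holds for the dual module.

Now choose $x_1,\ldots,x_t \in \mathcal A$ independently, and let
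$$ r = \sum_i \rk(x_i-1), \qquad U = \sum_i [M,x_i], \qquad F = \bigcap_i C_M(x_i) . $$
Write $\dim U = r-e$ and $\dim M/F = r-e^*$.
Adding the subspaces $[M,x_i]$ one at a time and using $f \leq 0$, we get $\mathbb E e \leq \eta st$. Dually, $\mathbb E e^* \leq \eta st$.
So at least half of the tuples satisfy $e+e^* \leq 4\eta st$, and we count these.

Let $y = x_1 \cdots x_t$. The map $y-1$ is the composite of
$$ M \to \bigoplus_i [M,x_i], \qquad v \mapsto \big( v x_1 \cdots x_{i-1}(x_i-1) \big)_i , $$
which has kernel $F$, and the sum map, whose kernel has dimension $e$.
Hence $\rk(y-1) \geq r-e-e^*$.
It follows that $[M,y]$ has codimension at most $e^*$ in $U$, and $F$ has codimension at most $e$ in $C_M(y)$.
Given $y$, there are thus at most $q^{8\eta stn}$ possibilities for $(U,F)$.
Given these, each $x_i-1$ is a map $M/F \to U$ of rank at most $s$ between spaces of dimension at most $\eta n$, and there are at most $q^{2\eta sn}$ such maps.
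Therefore
$$ |\mathcal A|^t/2 \> \leq \> |X| \, q^{10\eta stn} \> \leq \> q^{12\eta stn} . \qedhere $$
\end{proof}

\begin{corollary} \label{corThin}
Let $X \leqslant \GL(M)$ and $X' \leqslant \GL(M')$ be thin, both of dimension at least $n_0$.
\begin{itemize}
\item[(i)] Among the balanced subspaces of $M$ of a given dimension, the proportion fixed by a non-scalar element of $X$ is at most $q^{-10}$. The same holds for $X \times X'$ acting on $M \oplus M'$.
\item[(ii)] If $M$ has a form, then $X \cap X^g$ consists of scalars for at least half of the elements $g \in \Omega(M)$.
\end{itemize}
\end{corollary}
\begin{proof}
If $(x,x')$ has support at most $s$, then so do $x$ and $x'$.
By Lemmas~\ref{lemFix} and \ref{lemCount}, each proportion of bad choices is therefore at most $\sum_{s \geq 1} q^{(50\eta - \delta)sn}$.
\end{proof}

By a {\itshape natural module} for a classical group $\Omega(M_0)$ we mean $\overline{M_0}$, twisted by any automorphism of the group.

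\begin{lemma} \label{lemThick}
There is an absolute constant $k$ such that every thick group $X$ has a normal subgroup $L = K_1 \times \cdots \times K_a$ with the following properties.
\begin{itemize}
\item[(i)] The $K_i$ are conjugate in $X$, and isomorphic to a group $\Omega(M_0)$ of dimension $m \geq n/k$ over a field of characteristic $p$ and order at most $q^k$.
\item[(ii)] $\overline M$ is a direct sum of at most $k$ modules for $L$, each natural for one $K_i$ and trivial for the others.
\item[(iii)] $C_X(L)$ and $X/L$ are tame.
\end{itemize}
\end{lemma}
\begin{proof}
Collins \cite[Th.~A]{Col08} proved that a finite group $Y \leqslant \GL_n(\overline{\F}_p)$ with $O_p(Y)=1$ and $n \geq 71$ has an abelian normal subgroup $A$ with $|Y:AE| \leq (n+2)!$, where $E$ is the product of the components of $Y$ of Lie type in characteristic $p$.
For $Y = X\F_q^*$ this gives $|AE| \geq q^{\eta^2n^2/2}$.

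A simple group $S$ of Lie type and of rank at most $r$ has a semisimple element of order at least $|S|^{1/(c_1r)}$, where $c_1$ is an absolute constant.
Let $r$ be the largest rank of a component in $E$, with $r=1$ if $E=1$, and lift one such element to each component.
Together with $AZ(E)$, these elements generate an abelian $p'$-subgroup of $\GL_n(q)$, whose order must be less than $q^n$.
So $|AE| \leq q^{c_1rn}$, and $r \geq \eta^2 n/(2c_1)$.
Thus $X$ has a classical component $K_1$ of dimension $m \geq n/k$, where $k = \lceil 2c_1/\eta^2 \rceil$.

Let $L$ be the normal closure of $K_1$.
Since $m$ is large, the non-trivial irreducible modules for $K_1$ of dimension at most $km$ are natural \cite[Prop.~5.4.11]{KL90}, and they all have the same kernel.
By Clifford's theorem $\overline M$ is a completely reducible $L$-module without fixed vectors.
As $m^2 > n$, exactly one conjugate of $K_1$ acts non-trivially on each constituent.
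This proves (ii), and shows that $L$ is a direct product of copies of $\Omega(M_0)$.
The traces on a natural module generate the field of $M_0$, and each constituent has at most $k$ Galois conjugates over $\F_q$. This completes (i).

Finally, $C_X(L)$ embeds in a direct product of linear groups of dimension at most $k$, and $X/LC_X(L)$ embeds in $\Out(K_1/Z(K_1)) \wr \Sym(a)$, where $a \leq k$.
\end{proof}

A thick group behaves like a thin one if it is repeated often enough.
Put $b = 24k/\delta$.

\begin{lemma} \label{lemRepeat}
Let $L_i \leqslant \GL(M_i)$, for $1 \leq i \leq b$, be groups like $L$ in Lemma~\ref{lemThick}, where all the $M_i$ have dimension $n$.
Suppose that each $L_i/Z(L_i)$ is identified with the same group $S^a$, and let $D \leqslant \prod_i L_i$ consist of the tuples whose entries have the same image in $S^a$.
\begin{itemize}
\item[(i)] There are balanced subspaces $Z_i \leqslant M_i$, of any prescribed dimensions, whose common stabilizer in $D$ lies in $Z(D)$.
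\item[(ii)] If each $M_i$ has a form, there is $g \in \prod_i \Omega(M_i)$ such that $y, y^g \in D$ implies $y, y^g \in Z(D)$.
\end{itemize}
\end{lemma}
\begin{proof}
Define the support of an element of $S^a$ as the largest support on $M_0$ of a lift of one of its coordinates.
An element of support $s$ has at most $n^k$ preimages in $L_i$, and each has support at least $s$ on $M_i$.
Counting sums of a scalar and a matrix of rank at most $2s$, we see that at most $q^{ka(4sm+1)} \leq q^{5ksn}$ elements of $S^a$ have support at most $s$.
Make the $b$ choices independently at random.
By Lemma~\ref{lemFix}, and a union bound over the non-trivial elements of $S^a$ or of $S^a \times S^a$, the probability of failure is in both cases at most
$$ \sum_{s \geq 1} q^{10ksn} \big( n^{2k} q^{-\delta sn} \big)^b \> \leq \> \sum_{s \geq 1} q^{-2ksn} \> < \> 1 . \qedhere $$
\end{proof}

\section{Proof of Theorem~\ref{thAS}} \label{sec3}

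For $g \in T$ we write $J = H \cap H^g$. We have to find $g$ such that $\dll(J)$ is bounded.
Now $J \cap T = (H \cap T) \cap (H \cap T)^g$, and $J/(J \cap T)$ embeds in $\Out(T)$.
So by (\ref{eqExt}) we are free to replace $H$ by $H \cap T$.

If $T$ is sporadic, exceptional, alternating of bounded degree, or classical of bounded dimension, then $G$ is tame by Lemma~\ref{lemTame}, and any $g$ works.
Two cases remain.

\subsection{$T$ is alternating} \label{secAlt}

Let $H \leqslant \Sym(n)$.
Cameron and Kantor \cite{CK93} proved that almost every pair of points is a base, when $\Sym(m)$ or $\Alt(m)$ acts on the cosets of a primitive maximal subgroup not containing $\Alt(m)$.
So there is a constant $m_0 > 6$ such that, if $Y$ is primitive of degree $m \geq m_0$ and does not contain $\Alt(m)$, then $Y \cap Y^h = 1$ for at least half of the elements $h \in \Alt(m)$.

Divide each non-trivial orbit of $H$ into a system of minimal blocks $B_1,\ldots,B_t$ of size at least $2$, allowing $t=1$.
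The stabilizer of a block $B$ induces a primitive group $Y_B$ on it.
We call $B$ {\itshape small} if $|B| < m_0$.
Otherwise $B$ is {\itshape thick} if $Y_B \geqslant \Alt(B)$, and {\itshape thin} if not.

Mark one point in each small block and two points in every other block.
In each orbit, let $\sigma$ move the marked points of $B_i$ to those of $B_{i+1}$ (indices modulo $t$), as a product of one or two $t$-cycles.
Let $h = \prod_B h_B$, where $h_B = 1$ if $B$ is thick, $h_B \in \Alt(B)$ satisfies $Y_B \cap Y_B^{h_B} = 1$ if $B$ is thin, and $h_B \in \Sym(B)$ is arbitrary if $B$ is small.
We take $g = h\sigma$.
If there are no small blocks then $g$ is even, and otherwise we can choose the $h_B$ to make it so.

The group $J$ permutes the blocks $B$, and it also permutes the sets $B^g = B^\sigma$.
In an orbit with $t \geq 2$, join $B_i$ to $B_j^\sigma$ when they meet.
This graph is a cycle of length $2t$.
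So, if $J_1 \unlhd J$ is the subgroup fixing every $B$ and every $B^\sigma$, then $J/J_1$ embeds in a direct product of dihedral groups.
For $t \geq 2$ the set of marked points of $B_{i+1}$ is $B_{i+1} \cap B_i^\sigma$.
So the subgroup $J_2 \unlhd J_1$ fixing every point moved by $\sigma$ has abelian quotient.

Since $J_2$ centralizes $\sigma$, it lies in $H \cap H^h$, and so it is trivial on the thin blocks.
Let $K$ be its kernel on the small blocks; then $J_2/K$ is tame.
Let $D \unlhd H$ be the subgroup which fixes every block and acts trivially outside the thick ones.
An element of $D$ fixing the points moved by $\sigma$ commutes with $g$.
Hence $K$ is exactly the pointwise stabilizer of these points in $D$.

By normality, $D'$ induces $1$ or $\Alt(B)$ on each thick block $B$.
So $D'$ is a direct product of diagonal subgroups, each an alternating group acting in the same natural way on a set of blocks.
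It follows that $K \cap D'$ is a direct product of alternating groups, and $\dll(K) \leq 3$.
By (\ref{eqExt}), $\dll(J)$ is bounded.

\subsection{$T$ is a classical group} \label{secCl}

Let $T = \Omega(V)/Z(\Omega(V))$, where $V$ has large dimension over $\F_q$.
We replace $H$ by the preimage of $H \cap T$ in $\Omega(V)$.

If there is no form, put $W = \widetilde W = V$ and $A=0$.
Otherwise let $\widetilde W$ be a maximal $H$-invariant subspace on which the sesquilinear or polar form vanishes, let $W$ be the subspace of its singular vectors, and put $A = \widetilde W^\perp/\widetilde W$.
We have $W = \widetilde W$, except possibly for quadratic forms in characteristic $2$, where $\widetilde W/W$ may be a trivial module of dimension $1$.
The space $A$ inherits a form, which we take to be the alternating one if $W \neq \widetilde W$.
By the maximality of $\widetilde W$, it is an orthogonal sum of non-degenerate irreducible $H$-modules.

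Fix such a decomposition of $A$, and a composition series of $W$.
The summands of $A$ are the {\itshape non-degenerate factors}, and the composition factors of $W$ are the {\itshape linear factors}.
We denote all the factors by $M_i$, and write $X_i$ for the group induced by $H$ on $M_i$.
The other composition factors of $V$ are trivial, or dual to linear factors (up to a field automorphism).
Hence the kernel $O$ of $H$ on $\bigoplus_i M_i$ is a $p$-group.

A factor is {\itshape small} if its dimension is less than $n_0$, and otherwise it is {\itshape thin} or {\itshape thick} according to $X_i$.
For thick $M_i$, let $L_i \unlhd X_i$ be given by Lemma~\ref{lemThick}.
Let $H_1 \unlhd H$ consist of the elements that are trivial on every small factor and induce an element of $L_i$ on every thick factor $M_i$.
Fix an absolute constant $c_2$ which bounds $\sd(X_i)$ for small $M_i$, and $\sd(X_i/L_i)$ for thick $M_i$.
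Then $\sd(H/H_1) \leq c_2$.

For thick $M_i$, let $C_i$ be the preimage of $C_{X_i}(L_i)$ in $H$.
The thick factors with a given value $C$ of $C_i$ form a {\itshape family}.
The group $H/C$ has a unique minimal normal subgroup $S^a$, where $S$ is a non-abelian simple group, and $S^a$ is identified with $L_i/Z(L_i)$ for each member $M_i$.
The family, and each of its members, is {\itshape retained} unless one of the following holds:
\begin{itemize}
\item[(F1)] $\sd(S) \leq c_2$;
\item[(F2)] $C_H(M_j) \leqslant C$ for some thin factor $M_j$;
\item[(F3)] the family has at least $2kb$ members.
\end{itemize}

The classical case follows from the next two propositions.

\begin{proposition} \label{propKeep}
There is a $p'$-subgroup $Q \leqslant H$ with the following properties, where $V_0 = C_V(Q)$ and $V_1 = [V,Q]$.
\begin{itemize}
\item[(i)] If $M_i$ is retained then $\dim C_{M_i}(Q) \leq 14k$, and otherwise $Q$ is trivial on $M_i$.
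\item[(ii)] $N_H(Q)$ induces a tame group on $V_1$.
\item[(iii)] If $g \in \Omega(V)$ preserves $V_0$ and is trivial on $V_1$, then $J = J^{(\infty)} N_J(Q)$.
\end{itemize}
\end{proposition}

\begin{proposition} \label{propKill}
There is $g \in \Omega(V)$, preserving $V_0$ and trivial on $V_1$, such that $N_J(Q)$ induces a tame group on $V_0$.
\end{proposition}

Indeed, for this $g$ the group $N_J(Q)$ is tame, and $J/J^{(\infty)}$ is a solvable quotient of it.

\subsection{The retained factors}

\begin{proof}[Proof of Proposition~\ref{propKeep}]
Consider a retained family, with $C$ and $S^a$ as above.
If two normal subgroups of $H$ are not contained in $C$, then neither is their intersection, because their commutator covers $S^a$.
Since $\sd(S) > c_2$, we have $H_1 \not\leqslant C$.

We claim that $C_H(M_j) \not\leqslant C$ for every factor $M_j$ outside the family.
For small and thin factors this holds because (F1) and (F2) fail.
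Suppose that $M_j$ is thick and $C_H(M_j) \leqslant C$, so that $H/C$ is a quotient of $X_j$.
The image of $L_j$ is non-trivial, as $\sd(X_j/L_j) < \sd(S)$.
This image is then isomorphic to $L_j/Z(L_j)$, and it is the socle of $H/C$.
So $C_j = C$, a contradiction.

Let $N_C$ be the kernel of $H_1$ on the factors outside the family.
We have shown that $N_C \not\leqslant C$, so $N_C/O$ is a central extension of $S^a$.
Its derived subgroup is a product of $a \leq k$ components of $H/O$.
Let $N/O$ be the product of these components over all retained families; then $N \unlhd H$.
On each composition factor of $\overline V$ for $N$, at most one component acts non-trivially, and it acts naturally.
So $N/O$ is the direct product of its components $K$, and each has the form $\Omega(M_0)$.
Since (F3) fails, each $K$ is non-trivial on at most $4k^2b$ composition factors.

We now choose some subgroups of $K = \Omega(M_0)$.
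Let $m = \dim M_0$, and let the field of $M_0$ have order $u$, or $u^2$ in the Hermitian case.
For an odd integer $d$ put $e = 6d$, or $e=3d$ in the Hermitian case, and take $d$ as large as possible with $e \leq m-2$.
Then $m-e < 14$.
Field reduction \cite[Sec.~4.3]{KL90} embeds $\GU_d(u^3)$ in $I(M_0)$, acting on a subspace of dimension $e$ and trivially on a complement.

Let $r$ be a primitive prime divisor of $u^{6d}-1$, depending only on the isomorphism type of $K$, and let $Q_K$ be a Sylow $r$-subgroup of $\SU_d(u^3)$.
It is cyclic, and irreducible on the subspace of dimension $e$.
As $m < 2e$, it is also a Sylow subgroup of $K$.
The center of $\GU_d(u^3)$ has order $u^3+1 > |I(M_0):K|$, so it contains an element $1 \neq z_K \in K$.
Note that $z_K$ and $Q_K$ have the same fixed vectors in $M_0$.

By the Schur--Zassenhaus theorem, the abelian $p'$-group $\prod_K \langle z_K, Q_K \rangle$ lifts isomorphically to $N$.
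Let $z$ and $Q$ be the lifts of $\prod_K z_K$ and $\prod_K Q_K$.
Then (i) holds, $V_0 = C_V(z)$, and $V_1 = [V,z]$.

The group $N_H(Q)$ permutes the cyclic groups $Q_K$ in orbits of length at most $k$, so $N_H(Q)/C_H(Q)$ is tame.
Moreover $C_H(Q)$ preserves the weight spaces of $Q$ on $\overline{V_1}$.
These have dimension at most $4k^2b$, because the non-trivial weights of $Q_K$ on a natural module are distinct.
This proves (ii).

For (iii), let $E$ be the normal closure of $Q$ in $C_N(z)$.
It preserves $V_1$ and is trivial on $V_0$, so it commutes with $g$, and $E \leqslant J$.
By coprimality $C_N(z)$ maps onto the centralizer of $zO$ in $N/O$.
So the image of $E$ contains the perfect group $\prod_K \SU_d(u^3)$, and $Q \leqslant E^{(\infty)}(E \cap O)$.
As $Q$ is a $p'$-group, we obtain $Q \leqslant E^{(\infty)} \leqslant J^{(\infty)}$.

Let $B = J^{(\infty)} \cap N \unlhd J$ and let $x \in J$.
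The images of $Q$ and $Q^x$ in $N/O$ are both products of one Sylow subgroup from each of the groups $K \cap (BO/O)$, for the same primes.
So they are conjugate in $BO/O$.
Since $B \cap O$ is a $p$-group, $Q$ and $Q^x$ are conjugate in $B$.
Hence $J = BN_J(Q)$.
\end{proof}

\subsection{The choice of $g$} \label{secChoice}

\begin{proof}[Proof of Proposition~\ref{propKill}]
Put $W_0 = C_W(Q)$ and $A_0 = C_A(Q)$.
Since $Q$ is a $p'$-group, $W_0$ inherits a flag $\mathcal F$, and $A_0$ an orthogonal decomposition, whose pieces are the spaces $C_{M_i}(Q)$.
We call these $M_i$ again.
This changes only the retained factors, which now have bounded dimension.

If there is a form, then $V = V_0 \perp V_1$.
By Witt's lemma, the stabilizer of $\widetilde W \cap V_0$ in $I(V_0)$ maps onto $\GL(W_0) \times I(A_0)$.
The kernel is tame, because it acts trivially on the quotients of a flag of length at most $5$.
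So, with or without a form, it is enough to define $g$ as an element of the derived subgroup of $\GL(W_0) \times I(A_0)$, and to show that $N_J(Q)$ induces a tame group on $W_0 \oplus A_0$.

For $x \in N_J(Q)$ we always write $y = gxg^{-1}$. Both $x$ and $y$ lie in $N_H(Q)$.
We will choose $g$ so that:
\begin{itemize}
\item[(a)] $x$ and $y$ are scalar on every thin factor;
\item[(b)] if $x,y \in H_1$, then $x,y \in C$ for every family satisfying (F3);
\item[(c)] the elements $x$ for which $x$ and $y$ are trivial on all factors induce on $W_0$ a nilpotent group of class at most $4$.
\end{itemize}

We first check that this suffices.
The elements $x$ with $x,y \in H_1$ form a normal subgroup of $N_J(Q)$ with tame quotient, so we restrict to these.
On each factor, $x$ and $y$ then range over tame groups.
This is clear for small, thin and retained factors, and in case (F1).
In case (F2) we have $x,y \in C$ by (a), because $H/C$ has no non-trivial abelian normal subgroup.
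In case (F3) we have $x,y \in C$ by (b).
In both cases $x$ and $y$ act as elements of the tame group $C_{X_i}(L_i)$.
Thus the subgroup described in (c) has tame quotient. It is trivial on $A_0$ and tame on $W_0$, as required.

The members of a family have at most $k$ different dimensions.
So in each family satisfying (F3) we can {\itshape select} $b$ members of the same dimension, all linear or all non-degenerate.
The group induced by $H_1$ on their sum lies in the group $D$ of Lemma~\ref{lemRepeat}, and an element which maps to $Z(D)$ lies in $C$.

\smallskip
{\itshape The non-degenerate factors.}
On $A_0$, let $g$ preserve every factor.
We define it by Corollary~\ref{corThin}(ii) on the thin factors, by Lemma~\ref{lemRepeat}(ii) on the selected factors, and as the identity on the others.
This gives (a) and (b) for non-degenerate factors.

\smallskip
{\itshape The relative position of the flags.}
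If $\dim W_0 \leq 2$, let $g$ be trivial on $W_0$.
Otherwise take an ordered basis of $W_0$ adapted to $\mathcal F$, so that each linear factor $M_i$ corresponds to an interval $I_i$ of indices.
Divide the indices into three classes: those of thin factors, those of selected factors, and the rest.
We define an involution $\pi$ which preserves the classes.
It reverses the order of the first class, and of the third.
Number the second class as $1,\ldots,\ell$.
There $\pi$ reverses separately the odd numbers, the even numbers up to $\ell/2$, and the other even numbers.

Regard $\pi$ as a monomial matrix of determinant $1$, and let
$$ g|_{W_0} = h^{-1} \pi h' , $$
where $h$ and $h'$ are block diagonal, with blocks $h_i, h_i' \in \SL(M_i)$ to be chosen.
Take $x$ as in (c), and work in the image of our basis under $h'$.
Then $x-1$ maps the vector with index $v$ into the span of those with indices $w$ satisfying $w<v$ and $w\pi < v\pi$.
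Being a union of five decreasing sequences, $\pi$ has no increasing subsequence of length $6$.
So any product of five such maps is zero, and (c) holds for all $h$ and $h'$.

Consider two copies of each linear factor: a {\itshape left} copy on which $y$ acts, and a {\itshape right} copy on which $x$ acts.
Let $W_i$ be the member of $\mathcal F$ with top factor $M_i$.
The flag $\mathcal F g^{-1}$ induces a $y$-invariant flag on each left factor, and $\mathcal F g$ induces an $x$-invariant flag on each right factor.
The $j$-th quotient in the left factor $M_i$, and the $i$-th quotient in the right factor $M_j$, both have dimension $|I_i \cap I_j\pi|$.
They are identified by $g$, compatibly with the actions of $y$ and $x$, and we call this common quotient a {\itshape cell} of the two factors.
Furthermore, $(y,x)$ preserves the subspace
$$ R_{ij} = \text{ the image of } \{ (v,vg) : v \in W_i \cap W_j g^{-1} \} \text{ in } M_i \oplus M_j . $$
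The flags on left factors, the flags on right factors, and the spaces $R_{ij}$ are obtained from those for $g = \pi$ by applying $h_i$, $h'_j$ and $(h_i,h'_j)$ respectively.

A cell is {\itshape dominant} in a factor if it has more than $3/4$ of its dimension.
If a factor has no dominant cell, then its flag contains a balanced subspace.

\smallskip
{\itshape The selected factors.}
Each selected linear factor has dimension at most $\ell/b \leq \ell/10$.
In the second class, $v + v\pi$ is $\ell + O(1)$ for odd $v$, and it is $\ell/2 + O(1)$ or $3\ell/2 + O(1)$ for even $v$.
So all indices in $I_i \cap I_j\pi$ have the same parity, and no cell of a selected factor is dominant.
We apply Lemma~\ref{lemRepeat}(i) to choose the $h_i$, and again to choose the $h'_i$.
This completes (b).

\smallskip
{\itshape The thin factors.}
A thin factor shares non-zero cells only with thin factors.
Let $M_i$ be a thin left factor; right factors are treated in the same way.
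There are three cases.

(1) Suppose that $M_i$ has no dominant cell.
By Corollary~\ref{corThin}(i) we can choose $h_i$ so that only scalars in $X_i$ fix its flag.

(2) Suppose that a cell is dominant both in $M_i$ and in the right factor $M_j$.
Number the first class consecutively, and write $I_i = (\alpha,\beta]$ and $I_j\pi = (\alpha',\beta']$.
Then $R_{ij}$ has dimension $\beta - \alpha'$ and codimension $\beta'-\alpha$.
Both are at least the dimension of the cell, so $R_{ij}$ is balanced.
Its intersections with $M_i$ and $M_j$ have dimensions $\max(0,\beta-\beta')$ and $\max(0,\alpha-\alpha')$, which are the least possible for a subspace of its dimension.

The subspaces with these invariants form one orbit of $\GL(M_i) \times \GL(M_j)$.
This orbit contains at least $1/20$ of all subspaces of that dimension, since a random matrix of any shape has full rank with probability greater than $1/4$.
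It splits into at most $q^2$ orbits of equal size under $\SL(M_i) \times \SL(M_j)$.
So, by Corollary~\ref{corThin}(i), for at least half of the pairs $(h_i,h'_j)$ only scalars in $X_i \times X_j$ fix $R_{ij}$.
We choose such a pair.

(3) Suppose that a cell $Z_2/Z_1$ is dominant in $M_i$, but not in the right factor $M_j$ which shares it.
Then $\dim M_j > \dim M_i$.
By Corollary~\ref{corThin}(i), we can choose $h_i$ so that some balanced subspace between $Z_1$ and $Z_2$ is fixed only by scalars in $X_i$.
If $x$ is scalar on $M_j$, then $y$ is scalar on the cell, so it fixes this subspace and is scalar on $M_i$.

A factor has at most one dominant cell, so each $h_i$ and $h'_j$ has been chosen only once.
Now (a) follows by downward induction on the dimension of the factor.
\end{proof}

This completes the proof of Theorem~\ref{thAS}.

\section{Solvable subgroups} \label{sec4}

To pass from simple groups to arbitrary groups, we use double cosets to color the simple factors of the socle, following \cite[Sec.~3.2]{Sab26}.
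For this we need two colors.

\begin{proposition} \label{propTwo}
Let $T$ be a non-abelian simple group and let $H \leqslant \Aut(T)$ be solvable.
Then there are $g_0, g_1 \in T$ with $Hg_0H \neq Hg_1H$ such that $H \cap H^{g_0}$ and $H \cap H^{g_1}$ are tame.
\end{proposition}
\begin{proof}
If $H$ is tame, take $g_0 = 1$ and any $g_1 \in T \setminus H$.
So we may assume that $T$ is alternating of large degree or classical of large dimension.
Since $H$ is solvable, there are no thick blocks or factors in Section~\ref{sec3}.
Hence $K=1$ in Section~\ref{secAlt} and $Q=1$ in Section~\ref{secCl}, and every $g$ constructed there gives a tame intersection.

Let $T$ be alternating, and suppose that some orbit has $t \geq 2$ blocks.
We repeat the construction, but in this orbit we let $\sigma$ cycle only the marked points of $B_1,\ldots,B_{t-1}$.
The graph becomes a cycle and an edge, or two edges, and the same argument shows that $J$ is tame.
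The number of blocks of the form $B^g$ in this orbit depends only on $HgH$, and it is different in the two constructions.

Now suppose that every non-trivial orbit is a single block.
If all blocks are small, then $H$ is tame.
Otherwise some block $B$ of size $m \geq m_0$ is thin, and there are at least $m!/4$ choices for $h_B$.
The solvable primitive group $Y_B$ is affine, so $|Y_B| \leq m^{1+\log_2 m}$.
Taking $m_0$ large, these choices cannot all lie in one double coset of $Y_B$.

Let $T$ be classical, and put $H_0 = H \cap T$.
Suppose first that there is a thin factor.
Let $M_i$ be a non-degenerate thin factor if there is one, and otherwise a thin left factor of largest dimension, which falls under case (1) or (2) of Section~\ref{secChoice}.
Put $n = \dim M_i$.
In constructing $g$, we chose an element of $\Omega(M_i)$, a balanced subspace of $M_i$, or the subspace $R_{ij}$, and in each case there were at least $q^{n^2/10}$ valid choices.
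This object is determined by $g$.
Multiplying $g$ on both sides by elements of $H_0$ moves it within a set of size at most $q^{2\eta^2n^2}$, because the groups involved are thin.
So we obtain at least $q^{n^2/20}$ double cosets of $H_0$.
A double coset of $H$ contains at most $|\Out(T)| \leq q^5$ of them, and we are done.

Finally suppose that all factors are small, so that $H/O_p(H_0)$ is tame.
We may assume that $O_p(H_0) \neq 1$.
By the Borel--Tits theorem \cite[Sec.~3.1]{GLS98}, $H$ normalizes a parabolic subgroup of $T$ whose unipotent radical $U$ contains $O_p(H_0)$.
So $H \cap H^g$ is tame whenever $U \cap U^g$ is, and the condition $U \cap U^g = 1$ depends only on $HgH$.
This condition holds for the longest element of the Weyl group, and fails for the identity.
Hence there are an element $w$ and a simple reflection $s$ of the Weyl group of $T$ with
$$ U \cap U^w = 1 \qquad \text{and} \qquad U \cap U^{ws} \neq 1 . $$
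It remains to show that the second group, or its conjugate $U^s \cap U^w$, is tame.
In the ambient algebraic group, let $\lambda(\alpha)$ be the sum of the coefficients of a root $\alpha$ at the simple roots outside the Levi factor.
The roots of $U$ are those with $\lambda(\alpha) > 0$.
The roots of $U^s \cap U^w$ are not among them, so they satisfy $\lambda(\alpha s) - \lambda(\alpha) \geq 1$.
The left side is additive in $\alpha$, and it is bounded on all roots by an absolute constant.
By the commutator relations, $U^s \cap U^w$ has bounded nilpotency class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thSol}]
Passing to $G/R(G)$, we may assume that $R(G)=1$.
Then $G$ acts faithfully on its socle $N = T_1 \times \cdots \times T_n$, where the $T_i$ are non-abelian simple groups.
Let $H_i \leqslant \Aut(T_i)$ be induced by $N_H(T_i)$, and call two elements of $T_i$ equivalent if they lie in the same double coset of $H_i$.

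For one $T_i$ in each $H$-orbit, Proposition~\ref{propTwo} gives two equivalence classes $D_i^0 \neq D_i^1$ such that $H_i \cap H_i^u$ is tame for all $u$ in either class.
These classes are invariant under conjugation by $N_H(T_i)$.
So we can define $D_j^\varepsilon = (D_i^\varepsilon)^x$ whenever $x \in H$ and $T_j = T_i^x$.

By \cite[Cor.~1.2]{Sab26}, every solvable permutation group has a set-stabilizer of derived length at most $3$.
Let $\Delta \subseteq \{1,\ldots,n\}$ be such a set for the group induced by $H$ on the simple factors.
Choose $g = (g_1,\ldots,g_n) \in N$ with $g_i \in D_i^1$ for $i \in \Delta$, and $g_i \in D_i^0$ otherwise.

Let $x \in J = H \cap H^g$.
Then $g^x g^{-1} = x^{-1}(gxg^{-1})$ lies in $H \cap N$, so its $j$-th coordinate lies in $H_j$.
If $T_i^x = T_j$, this says that $g_i^x$ is equivalent to $g_j$.
Hence $J$ stabilizes $\Delta$, and $J^{(3)}$ normalizes every $T_i$.
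So $J^{(3)}$ embeds in $\prod_i (H_i \cap H_i^{g_i})$, which is solvable and tame, and therefore has bounded derived length.
\end{proof}

\begin{remark} \label{remBase}
Let $R(G)=1$.
By Zenkov's theorem \cite{Zen94}, every abelian subgroup of $G$ meets one of its conjugates trivially.
If $J \leqslant G$ is solvable of derived length $d \geq 1$, we can apply this to $J^{(d-1)}$, and find $g$ such that $J \cap J^g$ has derived length less than $d$.
So Theorem~\ref{thSol} implies that every solvable subgroup of $G$ has $2^{c+1}$ conjugates with trivial intersection.
\end{remark}

\end{document}
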